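\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\B}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fp}{F^p_{\lambda}(\mathcal{G},\mathcal{L})}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[1]{\smallskip\noindent\underline{\textbf{Step #1.}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Isometries on $L^p$-operator algebras]
{Isometries and quadratic operators on $L^p$-operator algebras of groupoids and groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

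\begin{abstract}
We prove two analogues of Kadison's isometry theorem for algebras of operators on $L^p$, where $1<p<\infty$ and $p\neq2$. The first says that every surjective linear isometry between reduced $L^p$-operator algebras of twisted Hausdorff \'etale groupoids is an algebra isomorphism multiplied by an invertible isometry. The second describes all surjective linear isometries between the algebras of $p$-pseudofunctions of arbitrary locally compact groups, and all weak$^*$ continuous ones between the algebras of $p$-pseudomeasures. In particular the norm alone determines the group. The known rigidity theorems for these algebras assume that the isometry is multiplicative.
\end{abstract}
\maketitle

\section{Introduction and Main results}

Given $1<p<\infty$ and a measure $\mu$, a norm closed subalgebra of $\B(L^p(\mu))$ is called an $L^p$-operator algebra. We consider two families of examples.

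The first consists of the reduced algebras $\Fp$, where $\cG$ is a locally compact Hausdorff \'etale groupoid and $\cL$ is a twist over $\cG$. It contains the $L^p$ versions of the UHF algebras, the Cuntz algebras, the noncommutative tori, the uniform Roe algebras and the reduced crossed products of $C_0(X)$ by discrete groups.

The second comes from a locally compact group $G$. Let $\lambda_g$ be left translation on $L^p(G)$, and put $\lambda(f)=\int f(g)\lambda_g\,dg$ for $f\in L^1(G)$. The norm closure of $\lambda(L^1(G))$ is the algebra $PF_p(G)$ of $p$-pseudofunctions, and its weak$^*$ closure is the algebra $PM_p(G)$ of $p$-pseudomeasures. The latter is the dual of the Fig\`a-Talamanca--Herz algebra $A_p(G)$, and $\lambda_g$ acts on $A_p(G)$ as evaluation at $g$ (see \cite{De,He}).

\subsection{Surjective linear isometries}
By a theorem of Kadison \cite{Ka}, a surjective linear isometry between unital $C^*$-algebras is a Jordan $*$-isomorphism multiplied by a unitary. Arazy and Solel \cite{AS} extended this to unital operator algebras on Hilbert space which are not self-adjoint. For $p=2$, therefore, the norm and the unit determine the Jordan product. Does the norm determine the product when $p\neq2$? The Hilbert space proofs use the involution or the holomorphic automorphisms of the unit ball, and they do not carry over.

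A good deal is known about isometries which are assumed to preserve the product. For groups, Gardella and Thiel answered a question of Herz as follows.

\begin{theorem}[part of Theorem A in \cite{GT}]
Let $p\neq2$, and let $G$ and $H$ be locally compact groups. If there is an isometric algebra isomorphism $PF_p(G)\cong PF_p(H)$ or $PM_p(G)\cong PM_p(H)$, then $G$ and $H$ are isomorphic.
\end{theorem}

Choi, Gardella and Thiel \cite{CGT} proved the corresponding statement for topologically principal Hausdorff \'etale groupoids with compact unit space, and Hetland and Ortega \cite{HO} added twists. On the predual side, Walter \cite{Wa} recovered $G$ from the Banach algebra $A_2(G)$. Roydor \cite{Ro} recovered it from $A_p(G)$ by means of algebra isomorphisms of small $p$-completely bounded norm.

All of these theorems take multiplicativity as a hypothesis. As far as we know, the linear isometries have not been described for either family, apart from special cases such as $C_0(X)$ and the compact operators on $\ell^p$. We describe them here, using neither the product nor matrix norms.

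\begin{theorem}\label{main1}
Let $1<p<\infty$, $p\neq2$, and $A=\Fp$. Suppose that one of the following holds.
\begin{itemize}
\item[(a)] $B=F^p_\lambda(\cG',\cL')$ for another twisted Hausdorff \'etale groupoid.
\item[(b)] The unit space of $\cG$ is compact, and $B$ is any $L^p$-operator algebra containing the identity operator.
\end{itemize}
Then $U:A\to B$ is a surjective linear isometry if and only if there are an isometric algebra isomorphism $\theta:A\to B$ and an invertible isometry $S$ with $SB=B=BS$ such that
\[
U(a)=\theta(a)S,\qquad a\in A.
\]
\end{theorem}

The conclusion is stronger than Kadison's, since anti-isomorphisms do not occur. It also turns the results of \cite{CGT} into results about Banach spaces. For example, a topologically principal Hausdorff \'etale groupoid with compact unit space is determined by the linear isometry class of its reduced $L^p$-operator algebra.

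Now let $\sigma:G\to H$ be an isomorphism of locally compact groups and $\chi:G\to\T$ a continuous character. A positive multiple of the map $\xi\mapsto(\chi\xi)\circ\sigma^{-1}$ is an isometry of $L^p(G)$ onto $L^p(H)$. Conjugation by it gives an isometric isomorphism $\Gamma_{\sigma,\chi}:PM_p(G)\to PM_p(H)$. This maps $PF_p(G)$ onto $PF_p(H)$, and $\Gamma_{\sigma,\chi}(\lambda_g)=\chi(g)\lambda_{\sigma(g)}$.

\begin{theorem}\label{main2}
Let $1<p<\infty$, $p\ne2$, and let $G$ and $H$ be locally compact groups. Let $U$ be a map $PF_p(G)\to PF_p(H)$, or a weak$^*$ continuous map $PM_p(G)\to PM_p(H)$. Then $U$ is a surjective linear isometry if and only if there are $\sigma$ and $\chi$ as above, $h\in H$ and $c\in\T$ such that
\[
U(a)=c\,\Gamma_{\sigma,\chi}(a)\lambda_h\qquad\text{for all }a.
\]
Consequently the surjective linear isometries $V:A_p(H)\to A_p(G)$ are exactly the maps $(Vu)(g)=c\,\chi(g)\,u(\sigma(g)h)$.
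\end{theorem}

No countability, amenability or unimodularity is assumed. Both theorems fail for $p=2$, as the transpose on matrices and the groups $\mathbb Z_4$ and $\mathbb Z_2\times\mathbb Z_2$ show. They also fail for $p=1$, since the Banach space $\ell^1(G)$ depends only on the cardinality of $G$.

The paper has four main parts. Section \ref{sec2} contains the estimates common to both theorems. Section \ref{sec3} treats groupoids, and its main statement is Theorem \ref{qgroupoid}. Section \ref{sec4} treats groups, and its main statement is Theorem \ref{qgroup}. In Section \ref{sec5} we deduce Theorems \ref{main1} and \ref{main2}.

\subsection{Hermitian operators and quadratic operators}
Our strategy is taken from Oi's work \cite{Oi} on isometries of vector-valued Lipschitz algebras. She determines the hermitian operators, and then, following Lumer \cite{Lu}, conjugates multiplication operators by the isometry to recover the algebraic structure. The extreme points of the dual ball are intractable in her setting, so she works with the T-sets of Myers \cite{My}, the maximal sets on which the norm is additive.

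Hermitian multiplications do not suffice here, because for $p\ne2$ the only hermitian elements of $PM_p(G)$ are the real scalars. We therefore use another class of operators defined by the norm. Recall that $\Phi$ is hermitian when $\|I+it\Phi\|=1+o(t)$ for real $t$.

\begin{definition}
Let $E$ be a complex Banach space, $m\in E$ and $K\ge0$. Put
\[
Q_K(m)=\{a\in E:\ \|m+ta\|\le1+K|t|^2\text{ for all }t\in\mathbb C\}.
\]
A bounded operator $\Phi$ on $E$ is \emph{quadratic}, with constant $K$, if $\Phi(d)\in Q_K(m)$ whenever $\|m+d\|\le1$ and $\|m-d\|\le1$.
\end{definition}

The condition is informative when the unit vectors $m+d$ and $m-d$ lie in a common T-set, or nearly so, and we test it on such pairs. For $p<2$ every left multiplication is quadratic. On the other hand, a perturbation of size $t$ off the support of a function raises its $L^p$-norm by about $t^p$, which is much larger than $t^2$. This is how the norm tells left from right.

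The definition is reminiscent of the $M$-bounded operators in \cite{Be}, and of the description of left multipliers by matrix norms in \cite{BEZ}. We use no results from these sources.

\subsection{Notations and Remarks}\label{not}
Scalars are complex, and the pairing $\langle\xi,\omega\rangle$ of $L^p$ with its dual is bilinear. For a unit vector $\xi$, its unique norming functional is denoted by $J\xi$. Weak limits of operators refer to the weak operator topology, in which the unit ball of $\B(L^p)$ is compact. We write $L_b$ and $R_b$ for left and right multiplication by $b$.

\emph{Groupoids.} We follow \cite{HO,BKM}. Let $X$ be the unit space of $\cG$, and let $s$ and $r$ be the source and range maps. The twist $\cL$ is a Fell line bundle over $\cG$. Its unit vectors form a groupoid $\cE$ with unit space $X$. We write $\dot\gamma\in\cG$ for the base point of $\gamma\in\cE$, and put $\cE_x=\{\gamma\in\cE:s(\gamma)=x\}$.

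Let $Y_x$ be the space of $p$-summable sections of $\cL$ over $s^{-1}(x)\subset\cG$. For $\gamma\in\cE_x$, let $\delta_\gamma\in Y_x$ be the section with value $\gamma$ at $\dot\gamma$ and $0$ elsewhere. For $\xi\in Y_x$ define the scalar $\xi[\gamma]$ by $\xi(\dot\gamma)=\xi[\gamma]\gamma$. The algebra $\Fp$ is the closure of the compactly supported continuous sections $C_c(\cG,\cL)$, acting by left convolution on the $\ell^p$-sum of the spaces $Y_x$. We use the following elementary facts.
\begin{itemize}
\item For $f\in C_c(\cG,\cL)$, the vector $f\delta_x$ is the restriction of $f$ to $s^{-1}(x)$. If $f$ is supported in a bisection, then $\|f\|=\|f\|_\infty$.
\item The formula $\delta_\gamma\eta=\delta_{\gamma\eta}$ defines an isometry $\xi\mapsto\xi\eta$ of $Y_{r(\eta)}$ onto $Y_{s(\eta)}$, and $a(\xi\eta)=(a\xi)\eta$ for $a\in\Fp$. In particular $a\delta_\eta=(a\delta_{r(\eta)})\eta$.
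\item The functions $u\in C_c(X)$ with $0\le u\le1$ act as diagonal operators and form a contractive approximate identity.
\item Finitely many points of $\cG$ with distinct sources and distinct ranges lie in an open bisection. Hence a section of norm one, supported in a bisection, can take prescribed unit values at these points.
\end{itemize}

\emph{Groups.} We write $e$ for the identity of $G$ and $|Z|$ for the left Haar measure of $Z\subset G$. The algebra of operators on $L^p(G)$ commuting with right translations is denoted by $CV_p(G)$, and it contains $PM_p(G)$. We shall cite three known results.
\begin{itemize}
\item[(F1)] If $p\ne2$, every invertible isometry in $CV_p(G)$ has the form $c\lambda_g$ with $c\in\T$ and $g\in G$ (Parrott \cite{Pa}, Strichartz \cite{St}; see also \cite{GT}).
\item[(F2)] Every bounded functional on $PF_p(G)$ has the form $\lambda(f)\mapsto\int fu$ for a bounded continuous function $u$ on $G$ (Cowling \cite{Co}; see also \cite{Ru}).
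\item[(F3)] A cyclic subgroup of $G$ is either relatively compact, or infinite and discrete (Weil; see \cite[Theorem 9.1]{HR}).
\end{itemize}

\section{Quadratic operators on $L^p$-operator algebras}\label{sec2}
Throughout Sections \ref{sec2}--\ref{sec4} we assume $1<p<2$, and we put $K_p=1/(2(p-1))$.

\begin{lemma}\label{upper}
Let $m,d,b_0,b\in\B(L^p)$ satisfy $\|m\pm d\|\le1$ and $\|b_0\|\le1$. Then
\[
\|b_0m+bd\|\le1+K_p\|b\|^2.
\]
In particular, if $B$ is an $L^p$-operator algebra, $bB\subset B$, and $U:E\to B$ is a surjective linear isometry, then $U^{-1}L_bU$ is quadratic.
\end{lemma}

\begin{proof}
The space $L^p$ satisfies the inequality
\[
2\|v\|^2+2(p-1)\|v'\|^2\le\|v+v'\|^2+\|v-v'\|^2
\]
(see \cite{BCL}). For a unit vector $\xi$ this gives $\|m\xi\|^2+(p-1)\|d\xi\|^2\le1$. By the Cauchy--Schwarz inequality,
\[
\|m\xi\|+\|b\|\,\|d\xi\|\le\bigl(1+\|b\|^2/(p-1)\bigr)^{1/2}\le1+K_p\|b\|^2 .
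\]
Replacing $b$ by $tb$ shows that $L_b$ is quadratic on $B$. The definition of a quadratic operator is invariant under conjugation by surjective linear isometries.
\end{proof}

We shall use several times the following consequence of the convexity of $|\cdot|^p$. If $v$ vanishes on a set $Z$, then
\begin{equation}\label{conv}
\tfrac12\bigl(\|v+v'\|^p+\|v-v'\|^p\bigr)\ge\|v\|^p+\|\one_Zv'\|^p .
\end{equation}

\begin{lemma}\label{lower}
For each $K\geq0$ there is $C=C(p,K)$ with the following property. Let $m,a\in\B(L^p)$ with $a\in Q_K(m)$. Suppose that $\|\xi\|=\|v\|\le1$ and $\|m\xi-v\|\le\varepsilon$. Then
\begin{itemize}
\item[(i)] $\|\one_{\{v=0\}}a\xi\|\le C\varepsilon^{1/p-1/2}$;
\item[(ii)] $|\langle a\xi,\omega\rangle|\le C\varepsilon^{1/2}$ whenever $\|\omega\|\le1$ and $\re\langle v,\omega\rangle\ge\|v\|-\varepsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\|m\|\le1$ and $\|a\|\le K+2$, so we may assume $\varepsilon<1$. The case $\varepsilon=0$ follows by a limit, so let $\varepsilon>0$. For $|t|=\varepsilon^{1/2}$,
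\[
\|v+ta\xi\|\le\|v\|+(K+1)\varepsilon .
\]
By \eqref{conv}, the quantity $\varepsilon^{p/2}\|\one_{\{v=0\}}a\xi\|^p$ is at most a constant multiple of $\varepsilon$. This is (i). For (ii), choose the argument of $t$ so that $t\langle a\xi,\omega\rangle\ge0$, and apply $\omega$ to $v+ta\xi$.
\end{proof}

We also record a standard fact about multipliers.

\begin{lemma}\label{mult}
Let $B$ be an $L^p$-operator algebra with a contractive approximate identity $(e_i)$ which converges strongly to the identity operator. If a bounded operator $\Theta$ on $B$ commutes with all right multiplications, then $\Theta=L_T$ for a unique operator $T$ on $L^p$, and $\|T\|=\|\Theta\|$. The same holds with left and right interchanged.
\end{lemma}

\begin{proof}
Let $T$ be a weak cluster point of $\Theta(e_i)$. Since $\Theta(e_i)b=\Theta(e_ib)\to\Theta(b)$, we get $\Theta(b)=Tb$ and $\|T\|=\|\Theta\|$. Uniqueness follows from $e_i\to1$. The other case is symmetric.
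\end{proof}

\section{The form of quadratic operators on $\Fp$}\label{sec3}
In this section $A=\Fp$. The next theorem says that, along each orbit, a quadratic operator is a left multiplication up to a scalar correction.

\begin{theorem}\label{qgroupoid}
Let $\Phi$ be a quadratic operator on $A$. Then there are bounded operators $\Phi_x$ on $Y_x$, for $x\in X$, and a function $\kappa:\cE\to\mathbb C$ such that
\begin{align}
\Phi(a)\delta_x&=\Phi_x(a\delta_x), && a\in A,\ x\in X,\label{col}\\
\Phi_{s(\eta)}(\xi\eta)&=(\Phi_{r(\eta)}\xi)\eta+\kappa(\eta)\,\xi\eta, && \eta\in\cE,\ \xi\in Y_{r(\eta)}.\label{twist}
\end{align}
Moreover $\kappa(\eta)=0$ whenever $s(\eta)=r(\eta)$.
\end{theorem}

\begin{proof}
\step{1} \emph{If $f\in C_c(\cG,\cL)$ and $f\delta_x=0$, then $\Phi(f)\delta_x=0$.}

By a partition of unity we may assume that $f$ is supported in a bisection. By uniform approximation we may then assume that $x\notin s(\supp f)$.

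For each $\dot\alpha\in\supp f$ there is $\beta\in\cE_x$ with $r(\beta)\neq r(\dot\alpha)$. Indeed, take $\beta=x$ if $r(\dot\alpha)\neq x$, and take $\dot\beta=\dot\alpha^{-1}$ otherwise. Then $\dot\alpha$ and $\dot\beta$ have disjoint open neighbourhoods $N$ and $N'$ whose union is a bisection. After a second partition of unity, we may assume that $\supp f\subset N$ and $\|f\|\le1$.

Choose $m$ of norm one, supported in $N'$, with $m\delta_x=\delta_\beta$. Then $\|m\pm f\|\le1$. Apply Lemma \ref{lower} with $\varepsilon=0$. By (i) the vector $\Phi(f)\delta_x$ vanishes off $\dot\beta$, and by (ii) it vanishes at $\dot\beta$. This proves Step 1.

We can now define $\Phi_x$ on the finitely supported vectors of $Y_x$ by $\Phi_x(f\delta_x)=\Phi(f)\delta_x$. Put $t_\gamma=\Phi_{s(\gamma)}\delta_\gamma$, so that $\|t_\gamma\|\le\|\Phi\|$.

\step{2} \emph{If $s(\eta)=r(\eta)=x$ and $\alpha\in\cE_x$, then $t_{\alpha\eta}=t_\alpha\eta$.}

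Put $D=t_{\alpha\eta}-t_\alpha\eta$. If $\dot\eta$ has finite order, let $N$ be that order, and multiply $\eta$ by a scalar so that $\eta^N=x$. Otherwise let $N\to\infty$. Below, $o(1)$ denotes a quantity which is zero in the first case, and which tends to zero uniformly in $c$ in the second.

Choose sections $S$ and $T$ of norm one, supported in bisections, with $S\delta_x=\delta_\alpha$ and $T\delta_x=\delta_{\alpha\eta}$. For an $N$-th root of unity $c$ put
\[
m=\frac{S+cT}{2},\qquad d=\frac{S-cT}{2},\qquad \xi_c=N^{-1/p}\sum_{n=0}^{N-1}c^n\delta_{\eta^n}.
\]
Then $\|S\xi_c\|=\|\xi_c\|=1$ and $\|m\xi_c-S\xi_c\|=o(1)$. A telescoping sum gives
\[
2\Phi(d)\xi_c=N^{-1/p}\sum_{n=0}^{N-1}c^n(t_\alpha-ct_{\alpha\eta})\eta^n=-c\,v_c+o(1),
\]
where $v_c=N^{-1/p}\sum_{n=0}^{N-1}c^nD\eta^n$.

Fix $\gamma\in\cE_x$, and consider the functionals of norm one
\[
\omega_c(\xi)=N^{1/p-1}\sum_{n=0}^{N-1}c^{-n}\,\xi[\gamma\eta^n].
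\]
If $\dot\gamma$ is not of the form $\dot\alpha\dot\eta^j$, then $\omega_c$ is supported off the support of $S\xi_c$, and Lemma \ref{lower}(i) gives $\omega_c(v_c)=o(1)$. If $\gamma=\alpha\eta^j$, then $c^{-j}\omega_c(S\xi_c)=1+o(1)$, and Lemma \ref{lower}(ii) gives the same conclusion. The mean of $\omega_c(v_c)$ over the $N$-th roots of unity is $D[\gamma]$. Hence $D=0$. We put $\kappa(\eta)=0$ in this case.

\step{3} \emph{If $x=r(\eta)$ and $y=s(\eta)$ are distinct, there is a scalar $\kappa(\eta)$ such that $t_{\alpha\eta}=t_\alpha\eta+\kappa(\eta)\delta_{\alpha\eta}$ for all $\alpha\in\cE_x$.}

Put $D_\alpha=t_{\alpha\eta}\eta^{-1}-t_\alpha$. Let $\alpha,\beta\in\cE_x$ have distinct ranges, and let $c\in\T$. There are sections $S$ and $T$ of norm one, supported in bisections, with
\[
S\delta_x=\delta_\alpha,\quad S\delta_y=\delta_{\beta\eta},\qquad T\delta_x=c\delta_\beta,\quad T\delta_y=\bar c\,\delta_{\alpha\eta}.
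\]
For $\xi=\delta_x+c\delta_{\eta^{-1}}$ we have
\[
S\xi=T\xi=\delta_\alpha+c\delta_\beta,\qquad \Phi(S-T)\xi=cD_\beta-D_\alpha .
\]
Apply Lemma \ref{lower} to $m=(S+T)/2$ and $2^{-1/p}\xi$, with $\varepsilon=0$. It shows that $cD_\beta-D_\alpha$ is supported in $\{\dot\alpha,\dot\beta\}$ and that
\[
cD_\beta[\alpha]-D_\alpha[\alpha]+D_\beta[\beta]-\bar cD_\alpha[\beta]=0 .
\]
Since $c$ is arbitrary, $D_\alpha=D_\alpha[\alpha]\delta_\alpha$ and $D_\alpha[\alpha]=D_\beta[\beta]$. The elements of $\cE_x$ have at least two different ranges, namely $x$ and $y$. So $D_\alpha[\alpha]$ does not depend on $\alpha$, and we call it $\kappa(\eta)$.

\step{4} \emph{Each $\Phi_x$ is bounded.}

By Steps 2 and 3, $t_\gamma=t_{r(\gamma)}\gamma+\kappa(\gamma)\delta_\gamma$. Thus $\kappa(\gamma)$ depends only on $\dot\gamma$, and $|\kappa|\le2\|\Phi\|$. Let $\xi\in Y_x$ have finite support. Choose $u\in C_c(X)$ with $0\le u\le1$ and $u=1$ on $r(\supp\xi)$. Then $\Phi_x\xi=\Phi(u)\xi+\kappa\xi$, so $\|\Phi_x\|\le3\|\Phi\|$. Now \eqref{col} and \eqref{twist} follow by continuity.
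\end{proof}

The correction $\kappa$ does occur, for instance for right multiplication by a function in $C_0(X)$. It disappears for the operators which come from an isometry.

\begin{prop}\label{commute}
Let $B$ be an $L^p$-operator algebra with an approximate identity $(e_i)$, and let $U:A\to B$ be a surjective linear isometry. Then for every $b\in B$ the operator $U^{-1}L_bU$ commutes with all right multiplications on $A$.
\end{prop}

\begin{proof}
By Lemma \ref{upper}, $\Phi^b=U^{-1}L_bU$ is quadratic. Let $\Phi^b_x$ and $\kappa_b$ be given by Theorem \ref{qgroupoid}. Since $A\delta_x$ is dense in $Y_x$, we have $\Phi_x^{bb'}=\Phi_x^b\Phi_x^{b'}$.

Fix $\eta$, put $x=r(\eta)$ and $y=s(\eta)$, and identify $Y_y$ with $Y_x$ by means of $\eta$. Then \eqref{twist} reads $\Phi_y^b=\Phi^b_x+\kappa_b(\eta)I$. Comparing the products at $x$ and at $y$, we find that
\[
\kappa_b(\eta)\Phi_x^{b'}+\kappa_{b'}(\eta)\Phi^b_x\in\mathbb CI,\qquad b,b'\in B.
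\]
Suppose that $\kappa_b(\eta)\ne0$ for some $b$. Then $x\neq y$. Taking $b'=b$ shows that $\Phi^b_x$ is scalar. It follows that $\Phi_x^{b'}=\phi(b')I$ is scalar for every $b'$. Hence
\[
U^{-1}(b')\delta_x=\lim_iU^{-1}(b'e_i)\delta_x=\lim_i\phi(b')\,U^{-1}(e_i)\delta_x,\qquad b'\in B.
\]
So $A\delta_x$ has dimension at most one. This is impossible, because it contains $\delta_x$ and $\delta_{\eta^{-1}}$.

Thus $\kappa_b=0$ for all $b$. Now \eqref{col} and \eqref{twist} give $\Phi^b_x(a\delta_\eta)=\Phi^b(a)\delta_\eta$ for $\eta\in\cE_x$. Therefore $\Phi^b_x(a\xi)=\Phi^b(a)\xi$ for all $\xi\in Y_x$. Taking $\xi=a'\delta_x$, we obtain $\Phi^b(aa')=\Phi^b(a)a'$.
\end{proof}

\section{A characterization of quadratic isometries on $PF_p(G)$ and $PM_p(G)$}\label{sec4}
In this section $A$ is $PF_p(G)$ or $PM_p(G)$. In the second case all operators on $A$ are assumed to be weak$^*$ continuous.

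\begin{theorem}\label{qgroup}
A surjective linear isometry $\Psi$ of $A$ is quadratic if and only if there are $c\in\T$ and $k\in G$ such that $\Psi(a)=c\lambda_ka$ for all $a\in A$.
\end{theorem}

When $G$ is not discrete there are no point masses in $L^p(G)$, so the computation of Section \ref{sec3} is not available. We use approximate eigenvectors of translations, multiplied by random signs. The first lemma is a well-known fact about operators with finite support (compare \cite{De}).

\begin{lemma}\label{finite}
Let $\Sigma\subset G$ be finite, and let $O$ be a compact neighbourhood of $e$ such that the sets $gO$, $g\in\Sigma$, are pairwise disjoint. Let $a\in CV_p(G)$. Suppose that $a\one_Z$ vanishes off $\Sigma Z$ for every compact $Z\subset O$. Then $a=\sum_{g\in\Sigma}\tau_g\lambda_g$ with $|\tau_g|\le\|a\|$.
\end{lemma}

\begin{proof}
By inner regularity the hypothesis holds for all measurable $Z\subset O$. Applying it to $Z$ and to $O\setminus Z$ gives $a\one_Z=\one_{\Sigma Z}\,a\one_O$. Put $\psi_g(s)=(a\one_O)(gs)$ for $s\in O$. Since $a$ commutes with right translations, for each $k$ we have $\psi_g(sk)=\psi_g(s)$ for almost every $s\in O\cap Ok^{-1}$. By Fubini's theorem $\psi_g$ is almost everywhere a constant $\tau_g$, and clearly $|\tau_g|\le\|a\|$. The operator $a-\sum\tau_g\lambda_g$ vanishes on $L^p(O)$ and on all its right translates, so it is zero.
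\end{proof}

The random signs in the next lemma come from the minimum hashing construction of Broder \cite{Br}. Fix an ultrafilter on the set of compact neighbourhoods $V$ of $e$, along which $V$ shrinks to $e$.

\begin{lemma}\label{signs}
Let $g\in G$ and $L\in\mathbb N$. For every compact neighbourhood $V$ of $e$ and every compact $Z\subset G$, there is a random function $\varphi:Z\to\{-1,1\}$ with the following properties.
\begin{itemize}
\item[(i)] Let $w=c\lambda_g$ with $c\in\T$. Let $\|\xi\|\le1$ and $\supp\xi\cup g\supp\xi\subset Z$. If $V$ is small enough, depending only on $g$ and $L$, then
\[
\Ex\|\psi\xi-w(\psi\xi)\|\le\|\xi-w\xi\|+2L^{-1/p}
\]
for each of the functions $\psi=\varphi$, $\one_{\{\varphi=1\}}$, $\one_{\{\varphi=-1\}}$.
\item[(ii)] For each $a\in CV_p(G)$ there is an operator $\tilde a=\sum_{|n|<L}\tau_n\lambda_{g^n}$, independent of $Z$, with $|\tau_n|\le\|a\|$, such that
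\[
\langle\tilde a\xi,\omega\rangle=\lim_V\Ex\langle a(\varphi\xi),\varphi\omega\rangle
\]
whenever $\xi$ and $\omega$ are supported in $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $E=\bigcup_{n=0}^{L-1}g^nV$. Let $k_1,k_2,\dots$ be uniformly distributed points of the compact set $Z^{-1}E$, and let $\epsilon_1,\epsilon_2,\dots$ be symmetric signs, all independent. Define $\varphi(s)=\epsilon_j$, where $j$ is the least index with $sk_j\in E$. Since $k\mapsto\one_{Ek^{-1}}\xi$ is norm continuous, $\varphi\xi$ is a Bochner measurable random vector.

Two points $s$ and $s'$ select the same index exactly when the first $k_j$ in $s^{-1}E\cup s'^{-1}E$ lies in the intersection of these sets. Hence
\[
\Ex\,\varphi(s)\varphi(s')=q(ss'^{-1}),\qquad\text{where}\quad q(k)=\frac{|E\cap kE|}{|E\cup kE|}.
\]

(i) If $g$ has order at most $L$, then $gE=E$. Otherwise, for small $V$ we have $|E|=L|V|$ and $|E\triangle gE|\le2|V|$. In both cases, for $s\in Z\cap gZ$,
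\[
\mathbb P\bigl(\varphi(s)\neq\varphi(g^{-1}s)\bigr)=\tfrac12(1-q(g))\le 1/L .
\]
Now use Jensen's inequality and the identity
\[
\psi\xi-w(\psi\xi)=\psi(\xi-w\xi)+\bigl(\psi-\psi(g^{-1}\cdot)\bigr)w\xi .
\]

(ii) The element $\Ex(\varphi\xi\otimes\varphi\omega)$ of the projective tensor product of $L^p(G)$ and its dual has the kernel $q(ss'^{-1})\omega(s)\xi(s')$. As $L^p(G)$ has the approximation property, a tensor is determined by its kernel. So the bilinear form $\Ex\langle a(\varphi\xi),\varphi\omega\rangle$ does not depend on $Z$. It has norm at most $\|a\|$. It is invariant under right translations, since $a$ and $q(ss'^{-1})$ are. Finally, it vanishes if $(\supp\omega)(\supp\xi)^{-1}$ does not meet $EE^{-1}$.

The limit along the ultrafilter therefore defines $\tilde a\in CV_p(G)$ with $\|\tilde a\|\le\|a\|$. The compact sets $EE^{-1}$ decrease to $\Sigma=\{g^n:|n|<L\}$. Hence $\tilde a$ satisfies the hypothesis of Lemma \ref{finite}.
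\end{proof}

\begin{lemma}\label{key}
For each $K$ there is a nondecreasing function $\vartheta$ with $\vartheta(0)=\lim_{\delta\to0}\vartheta(\delta)=0$ and the following property. If $w=c\lambda_g$ with $c\in\T$, and $a\in CV_p(G)$ belongs to $Q_K((1+w)/2)$, then
\[
\|a\xi\|\le\vartheta(\|\xi-w\xi\|)\qquad\text{whenever }\|\xi\|\le1.
\]
\end{lemma}

\begin{proof}
Suppose that $\|\xi-w\xi\|<\delta\le1$. By density we may assume that $\xi$ has compact support. Let $\omega$ be a compactly supported functional of norm one. Take $\varphi$ from Lemma \ref{signs}, with $Z$ containing $\supp\xi$, $g\supp\xi$ and $\supp\omega$. Put $\xi_\pm=\one_{\{\varphi=\pm1\}}\xi$. On $Z$ we have
\[
\varphi\,a(\varphi\xi)-a\xi=-2\bigl(\one_{\{\varphi=-1\}}a\xi_++\one_{\{\varphi=1\}}a\xi_-\bigr).
\]
Apply Lemma \ref{lower}(i) to $\xi_\pm$, with $v=\xi_\pm$. Then take expectations, using Lemma \ref{signs}(i) and Jensen's inequality. Passing to the limit in $V$, and taking the supremum over $\omega$, we obtain
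\[
\|\tilde a\xi-a\xi\|\le4C(\delta+2L^{-1/p})^{1/p-1/2}.
\]
The operator $\tilde a$ is a linear combination of the $w^n$, $|n|<L$, with coefficients of modulus at most $K+2$. Also $\|w^n\xi-\xi\|\le|n|\delta$. So there is a scalar $\tau$ with
\[
\|a\xi-\tau\xi\|\le\varepsilon:=4C(\delta+2L^{-1/p})^{1/p-1/2}+(K+2)L^2\delta .
\]
Lemma \ref{lower}(ii), applied to a norming functional of $\xi$, gives $|\tau|\,\|\xi\|\le\varepsilon+C\delta^{1/2}$. Thus $\|a\xi\|\le2\varepsilon+C\delta^{1/2}$. With $L=\lceil\delta^{-1/3}\rceil$, this bound depends only on $p$, $K$ and $\delta$, and it tends to zero with $\delta$.
\end{proof}

A nonzero convolution operator may be small on all approximate eigenvectors of $\lambda_g$. The next lemma shows that the difference between a contraction and the identity cannot be such an operator.

\begin{lemma}\label{rigid}
Let $g$ generate an infinite discrete subgroup, and let $W\in CV_p(G)$ be a contraction. Suppose that for every $\varepsilon>0$ there is $\delta>0$ such that
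\[
|\langle W\xi,J\xi\rangle-1|\le\varepsilon
\]
for every unit vector $\xi$ which satisfies $\|\xi-c\lambda_g\xi\|<\delta$ for some $c\in\T$. Then $W=1$.
\end{lemma}

\begin{proof}
Choose a compact neighbourhood $O$ of $e$ such that the sets $g^nO$, $n\in\mathbb Z$, are pairwise disjoint. Let $Z_0\subset O$ be compact with $|Z_0|>0$. The unit vectors
\[
\xi_c=(N|Z_0|)^{-1/p}\sum_{n=0}^{N-1}c^n\lambda_{g^n}\one_{Z_0},\qquad c\in\T,
\]
satisfy $\|\xi_c-c\lambda_g\xi_c\|=(2/N)^{1/p}$.

Fix $\varepsilon>0$, and take $\varphi$ from Lemma \ref{signs} on $Z=\bigcup_{n=0}^Ng^nZ_0$. Choose $N$ and $L$ large. By Lemma \ref{signs}(i) and Markov's inequality, for small $V$ and each $c$ the hypothesis applies to $\varphi\xi_c$ with probability at least $1-\varepsilon$. Since $J(\varphi\xi_c)=\varphi J\xi_c$, it follows that
\[
|\langle\widetilde W\xi_c,J\xi_c\rangle-1|\le3\varepsilon,\qquad c\in\T .
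\]
Write $\widetilde W=\sum\tau_n\lambda_{g^n}$. The mean of $\langle\widetilde W\xi_c,J\xi_c\rangle$ over $c$ is $\tau_0$, and $\langle\widetilde W\one_{Z_0},\one_{Z_0}\rangle=\tau_0|Z_0|$. So for some $V$ and some realization of $\varphi$,
\[
\re\langle W(\varphi\one_{Z_0}),\varphi\one_{Z_0}\rangle\ge(1-4\varepsilon)|Z_0| .
\]
As $\varepsilon$ is arbitrary, uniform convexity yields functions $\varphi_j$, equal to $\pm1$ on $Z_0$ and to $0$ elsewhere, with $\|W\varphi_j-\varphi_j\|\to0$.

Let $0<t<1$. We have $\|\varphi_j\pm tW\one_{Z_0}\|\le\|\varphi_j\pm t\one_{Z_0}\|+o(1)$ as $j\to\infty$. By \eqref{conv},
\[
|Z_0|+t^p\|\one_{G\setminus Z_0}W\one_{Z_0}\|^p\le|Z_0|\,\frac{(1+t)^p+(1-t)^p}{2}\le|Z_0|(1+t^2).
\]
Letting $t\to0$, we see that $W\one_{Z_0}$ vanishes off $Z_0$. By Lemma \ref{finite}, $W$ is a scalar. The hypothesis, applied to $\xi_1$ for large $N$, shows that this scalar is $1$.
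\end{proof}

We need one more piece of notation, because $\lambda_k$ need not belong to $PF_p(G)$. Let $e_i=\lambda(f_i)$, where the $f_i$ are probability densities whose supports shrink to $e$. Let $\Phi$ be a bounded operator on $A$. Apply (F2) to the functionals $a\mapsto\langle\Phi(a)\xi,\omega\rangle$. It shows that the weak limit
\[
\Phi[k]=\lim_i\Phi(\lambda_ke_i)\in CV_p(G)
\]
exists and is weakly continuous in $k$. It also shows that, in the weak sense,
\begin{equation}\label{integral}
\lim_i\Phi(\lambda_ke_i\lambda_g)=\Phi[kg],\qquad \Phi(\lambda(f)\lambda_g)=\int f(k)\Phi[kg]\,dk .
\end{equation}
By norm or weak$^*$ density of $\lambda(L^1(G))$, the operators $\Phi[k]$ determine $\Phi$.

\begin{proof}[Proof of Theorem \ref{qgroup}]
The operators $a\mapsto c\lambda_ka$ are quadratic by Lemma \ref{upper}. Conversely, let $\Psi$ be a quadratic surjective isometry with constant $K$, and put $\Phi=\Psi^{-1}$. Fix $g\in G$. We shall prove that $\Psi$ commutes with $R_{\lambda_g}$. For $c\in\T$ we write
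\[
w=c\lambda_g,\qquad m=\frac{1+w}{2},\qquad d=\frac{1-w}{2}.
\]

\step{1} \emph{For $f\in L^1(G)$ and $\|\xi\|\le1$ we have}
\begin{equation}\label{small}
\|\Psi(\lambda(f)d)\xi\|\le\|f\|_1\,\vartheta(\|\xi-w\xi\|).
\end{equation}

Since $\|\lambda_ke_i(m\pm d)\|\le1$, we have $\Psi(\lambda_ke_id)\in Q_K(\lambda_ke_im)$. Taking weak limits and multiplying by $\lambda_k^{-1}$ gives
\[
\tfrac12\lambda_k^{-1}\bigl(\Psi[k]-c\Psi[kg]\bigr)\in Q_K(m).
\]
Now \eqref{small} follows from Lemma \ref{key} and \eqref{integral}.

Suppose that $g$ generates a relatively compact subgroup. Then the eigenvectors of $\lambda_g$ span a dense subspace of $L^p(G)$. If $\lambda_g\xi=\bar c\xi$, then \eqref{small} gives $\Psi(\lambda(f)\lambda_g)\xi=\Psi(\lambda(f))\lambda_g\xi$. So $\Psi$ commutes with $R_{\lambda_g}$. By (F3), we may assume from now on that $g$ generates an infinite discrete subgroup. In particular $G$ is not compact.

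\step{2} \emph{For every $\varepsilon>0$ there is $\delta>0$, independent of $c$, with the following property. If $b_0\in A$ is a contraction, $\|\xi\|=1$ and $\|\Phi(b_0m)\xi\|\ge1-\delta$, then $\|d\xi\|\le2\varepsilon$.}

Choose $N$ with $\vartheta(2/N)\le\varepsilon$, and put $F=N^{-1}\sum_{n=0}^{N-1}w^n$. Then $\|F\|\le1$ and $\|F-wF\|\le2/N$. Moreover $1-F=F'd$, where $F'$ is a polynomial in $w$ with $\|F'\|\le N$. For a probability density $f$ we can thus write
\[
\Psi(\lambda(f)d)=bd+b',\qquad b=\Psi(\lambda(f)d)F',\quad b'=\Psi(\lambda(f)d)F .
\]
Here $b,b'\in A$ and $\|b\|\le N$, while $\|b'\|\le\varepsilon$ by \eqref{small}. For $t>0$, Lemma \ref{upper} gives $\|b_0m\pm tbd\|\le1+K_pN^2t^2$. Applying the isometry $\Phi$, we obtain
\[
\|\Phi(b_0m)\pm t(\lambda(f)d-\Phi(b'))\|\le1+K_pN^2t^2 .
\]
Put $v=\Phi(b_0m)\xi$, and let $Z\subset G$ be compact. Evaluate the last inequality at $\xi$, and use convexity on $Z$ and the triangle inequality off $Z$. This gives
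\[
\|\one_Zv\|^p+\Bigl(t\|\one_{G\setminus Z}\lambda(f)d\xi\|-t\varepsilon-\|\one_{G\setminus Z}v\|\Bigr)_+^p\le(1+K_pN^2t^2)^p .
\]
Take $\lambda(f)=\lambda_ke_i$ and let $k\to\infty$ in $G$. Then $\|\one_{G\setminus Z}\lambda_ke_id\xi\|\to\|e_id\xi\|$. Next let $e_i\to1$, and finally let $Z$ increase. We arrive at
\[
(1-\delta)^p+t^p(\|d\xi\|-\varepsilon)_+^p\le(1+K_pN^2t^2)^p .
\]
With $t=\delta^{1/2}$, this bounds $(\|d\xi\|-\varepsilon)_+^p$ by a multiple of $\delta^{1-p/2}$, the constant depending only on $p$ and $N$. Step 2 follows.

\step{3} \emph{For every $\varepsilon>0$ there is $\delta>0$, independent of $c$, with the following property. If $a,b_0\in A$ and $u\in A^*$ have norm at most one and $\re u(\Phi(b_0m))\ge1-\delta$, then $|u(ad)|\le3\varepsilon$.}

Let $\delta_0$ be the number given by Step 2, and let $|t|=\delta_0$. Distinguishing the unit vectors with $\|\Phi(b_0m)\xi\|\ge1-\delta_0$ from the others, we get
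\[
\|\Phi(b_0m)+tad\|\le1+2\varepsilon\delta_0 .
\]
Hence $\delta_0|u(ad)|\le\delta+2\varepsilon\delta_0$, and we may take $\delta=\varepsilon\delta_0$.

\step{4} \emph{The isometry $\Theta(a)=\Psi(\Phi(a)\lambda_g)\lambda_g^{-1}$ of $A$ is the identity.}

Fix $k\in G$, and consider the contraction $W=\lambda_k^{-1}\Theta[k]\in CV_p(G)$. Let $\varepsilon$ and $\delta\le\varepsilon$ be as in Step 3. Let $\xi$ be a unit vector with $\|\xi-w\xi\|<\delta$. Put
\[
u(a)=\langle\lambda_k^{-1}\Psi(a)\xi,J\xi\rangle,\qquad b_0=\lambda_ke_i .
\]
Then $u(\Phi(b_0m))=\langle e_im\xi,J\xi\rangle$ has real part at least $1-\delta$ for large $i$. Step 3, with $a=\Phi(b_0)$, gives
\[
|u(\Phi(b_0))-u(\Phi(b_0)w)|\le6\varepsilon .
\]
Here $u(\Phi(b_0))=\langle e_i\xi,J\xi\rangle$ tends to $1$, and
\[
u(\Phi(b_0)w)=\langle\lambda_k^{-1}\Theta(b_0)w\xi,J\xi\rangle\longrightarrow\langle Ww\xi,J\xi\rangle .
\]
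Therefore $|\langle W\xi,J\xi\rangle-1|\le7\varepsilon$. By Lemma \ref{rigid}, $W=1$. Thus $\Theta[k]=\lambda_k$ for all $k$, which proves Step 4.

We have shown that $\Psi$, and hence $\Phi$, commutes with $R_{\lambda_g}$ for every $g\in G$. So $\Psi[g]=\Psi[e]\lambda_g$, and $\Psi$ is left multiplication by the contraction $\Psi[e]\in CV_p(G)$. In the same way $\Phi$ is left multiplication by the contraction $\Phi[e]$. These two contractions are inverse to each other, and (F1) finishes the proof.
\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}}\label{sec5}
Maps of the stated forms are clearly surjective linear isometries, so only the converses need proof.

We first reduce to the case $p<2$. Let $p'$ be the conjugate exponent. The adjoint $a\mapsto a^*$, taken for the sesquilinear pairing, is a conjugate linear isometric anti-isomorphism from each of our algebras onto the algebra of the same kind with exponent $p'$. It is weak$^*$ continuous, and $\lambda_g^*=\lambda_{g^{-1}}$. If $p>2$, we apply the result for $p'$ to the linear isometry $a\mapsto U(a^*)^*$. This gives the stated form with the multiplier $S$, or $\lambda_h$, on the left. Conjugation by the multiplier moves it to the right. So we assume $1<p<2$.

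\begin{proof}[Proof of Theorem \ref{main1}]
(a) Let $(e_i)$ and $(e'_j)$ be the diagonal approximate identities of $A$ and $B$. Apply Proposition \ref{commute} to $U^{-1}$ and to $U$. It shows that $UL_aU^{-1}$ commutes with the right multiplications on $B$, and that $UR_aU^{-1}$ commutes with the left multiplications. By Lemma \ref{mult} there are isometric homomorphisms $\theta$ and $\varrho$, from $A$ into the operators on the space of $B$, such that
\[
U(aa')=\theta(a)U(a')=U(a)\varrho(a'),\qquad a,a'\in A.
\]
Let $S$ be a weak cluster point of $U(e_i)$. Then $\|S\|\le1$ and
\begin{equation}\label{S}
U(a)=\theta(a)S=S\varrho(a),\qquad a\in A.
\end{equation}
Take $a=U^{-1}(e'_j)$ in \eqref{S} and pass to weak cluster points. We see that $S$ has a contractive left inverse and a contractive right inverse. So $S$ is an invertible isometry.

Next we show that $\theta(A)\subset B$. The operator $L_{e_i}$ is hermitian on $A$. Hence $L_{\theta(e_i)}$ is hermitian on $B$, and $\exp(it\theta(e_i))$, $t\in\mathbb R$, is a norm continuous group of isometries of an $\ell^p$-space. Since $p\neq2$, such isometries are weighted permutations, and norm continuity forces the permutations to be trivial. So $\theta(e_i)$ is diagonal, and it commutes with each $e'_j$. Therefore
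\[
\theta(e_i)e'_j=e'_jU(e_i)S^{-1}\longrightarrow\theta(e_i)
\]
in norm along $j$. The left side belongs to $B$, so $\theta(e_i)\in B$. It follows that $\theta(a)=\lim_i\theta(a)\theta(e_i)\in B$ for every $a\in A$.

The same construction for $U^{-1}$ gives a homomorphism $B\to A$ which is inverse to $\theta$. So $\theta(A)=B$. Interchanging left and right in this argument gives $\varrho(A)=B$. By \eqref{S}, $BS=B=SB$.

(b) Here $A$ is unital. By Proposition \ref{commute}, $U^{-1}L_bU=L_{\Theta(b)}$, where $\Theta:B\to A$ is a unital isometric homomorphism. With $T=U^{-1}(1)$ we have $U^{-1}(b)=\Theta(b)T$. In particular $T'=\Theta(U(1))$ is a contraction with $T'T=1$. So $T$ is an isometry, and $P=TT'$ is a contractive idempotent which fixes the range of $T$.

Let $\xi$ be a unit vector. The functional $J(T\xi)\circ P$ norms $T\xi$, so it equals $J(T\xi)$. Thus $\langle(1-P)\xi,J(T\xi)\rangle=0$. Uniform smoothness of $L^p$ now gives
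\[
\|1+tU(1-P)\|=\|T+t(1-P)\|\le1+o(|t|),\qquad t\in\mathbb C .
\]
So the numerical range of $U(1-P)$ in $B$ is $\{0\}$. An element of a complex unital Banach algebra with this property is zero (see \cite{BD}). Hence $P=1$, and $T$ is invertible with inverse $T'$. Then $\Theta(B)=AT'=A$. The assertion holds with $\theta=\Theta^{-1}$ and $S=\theta(T')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Denote the domain and the range of $U$ by $A$ and $B$. In the case of pseudomeasures, $U^{-1}$ is weak$^*$ continuous as well. For $g\in G$, the isometry $UL_{\lambda_g}U^{-1}$ of $B$ is quadratic by Lemma \ref{upper}. By Theorem \ref{qgroup} there are unique $\chi(g)\in\T$ and $\sigma(g)\in H$ such that
\begin{equation}\label{cov}
U(\lambda_ga)=\chi(g)\lambda_{\sigma(g)}U(a),\qquad a\in A.
\end{equation}
By uniqueness, $\chi$ and $\sigma$ are homomorphisms. The same argument for $U^{-1}$ gives the inverse of $\sigma$.

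The left side of \eqref{cov} is weakly continuous in $g$. The ranges of the operators in $B$ span a dense subspace, so $g\mapsto\chi(g)\lambda_{\sigma(g)}$ is weakly continuous. Testing on indicator functions of small neighbourhoods of the identity shows that $\sigma$ is continuous, and then that $\chi$ is. By symmetry $\sigma$ is a homeomorphism.

The isometry $U_0=\Gamma_{\sigma,\chi}^{-1}U$ of $A$ commutes with every $L_{\lambda_g}$. Hence $U_0[g]=\lambda_gU_0[e]$, and $U_0$ is right multiplication by the contraction $U_0[e]\in CV_p(G)$. The same holds for $U_0^{-1}$, so $U_0[e]$ is an invertible isometry. By (F1), $U_0(a)=c'a\lambda_k$ for some $c'\in\T$ and $k\in G$. Thus $U$ has the required form, with $h=\sigma(k)$ and $c=c'\chi(k)$.

Finally, let $V:A_p(H)\to A_p(G)$ be a surjective linear isometry. Its adjoint $U$ is a weak$^*$ continuous surjective isometry of $PM_p(G)$ onto $PM_p(H)$. Therefore
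\[
(Vu)(g)=\langle u,U(\lambda_g)\rangle=c\,\chi(g)\,u(\sigma(g)h).\qedhere
\]
\end{proof}

\section{Concluding comments and remarks}
For $G=\mathbb R^n$, Theorem \ref{main2} concerns the space of $L^p$ Fourier multipliers. It says that the weak$^*$ continuous surjective linear isometries of this space are the maps
\[
m(\xi)\longmapsto c\,e^{ix_0\cdot\xi}\,m(T\xi+\xi_0),\qquad c\in\T,\quad x_0,\xi_0\in\mathbb R^n,\quad T\in GL_n(\mathbb R).
\]

Two questions remain open. First, can weak$^*$ continuity be dropped for $PM_p(G)$, and is there a corresponding theorem for $CV_p(G)$? Our proof uses it to pass from $\lambda(L^1(G))$ to the whole algebra. Second, does Theorem \ref{main1} hold for every unital $L^p$-operator algebra which is densely spanned by its invertible isometries? For $p=2$ these are exactly the unital $C^*$-algebras. The lemmas of Section \ref{sec2} apply to them, but Sections \ref{sec3} and \ref{sec4} rely on the right translations of a regular representation.

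\end{document}
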